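\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\spl}{sp}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{defin}{Definition}

\begin{document}
\title{Slice-torus link invariants by merging Seifert circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the combinatorial bound of Cavallo and Collari for slice-torus link invariants. It is a single induction on the diagram, and it uses only the behaviour of the invariant under one band move and its values on torus knots. We then recover their theorems on positive links, on the splitting number and on Whitehead doubles, without quasi-positive surfaces, contact geometry or computer calculations.
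\end{abstract}

\maketitle

\section{Introduction}

Many properties of the Ozsv\'ath-Szab\'o and Rasmussen invariants are formal consequences of three facts: suitably normalised, they are concordance homomorphisms, they bound the slice genus, and the bound is sharp on positive torus knots. Invariants of this kind are called \emph{slice-torus} (\cite{Liv,Lew}). Cavallo and Collari (\cite{CC}) gave axioms for their analogues on links, which we recall in Section~\ref{sec:stli}. Their central result estimates any such invariant from a diagram, and the purpose of this paper is to prove it in a simpler way.

For an oriented diagram $D$, let $n(D)$, $w(D)$ and $O(D)$ be the number of crossings, the writhe and the number of Seifert circles. The \emph{Seifert graph} $\Gamma(D)$ has a vertex for each Seifert circle and a signed edge for each crossing. Let $k(D)$ be the number of its connected components, which is also that of $D$, and let $s_+(D)$ be the number of components left when the negative edges are erased.

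\begin{teo}\label{teo:bound}
Let $\nu$ be a slice-torus link invariant, and let $D$ be any diagram of an $\ell$-component link $L$. Then
\[\nu(L)\geq\frac{w(D)-O(D)+2s_+(D)+\ell-2k(D)}{2}.\]
\end{teo}

When $k(D)$ equals the number $\ell_s$ of split components of $L$, this is \cite[Theorem 1.3]{CC}. For knots it goes back to Kawamura (\cite{Kaw}), Lobb (\cite{Lobb}) and Lewark (\cite{Lew}).

The proof in \cite{CC} constructs a cobordism to a positive link, controls its genus and its connected components, applies a normal form for cobordisms, and finally quotes the value of $\nu$ on positive knots. The difficulty lies in this last input, because a positive diagram need not be a closed braid. We know of two earlier ways around it. One is the braiding algorithm of Yamada and Vogel (\cite{Yam,Vog}, cf.\ \cite{Nak}), which works by isotopies; it creates crossings of both signs, and an auxiliary height function shows that it stops. The other is Rudolph's proof that positive links are strongly quasi-positive (\cite{Rud99}), which rests on his theorems about subsurfaces and Murasugi sums of quasi-positive surfaces.

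We use neither. Joining two Seifert circles by a band keeps a diagram positive, removes a circle, and raises the bound by exactly the amount that a band move is allowed to cost. If no two circles can be joined, the diagram is already a closed braid.

\begin{remark}\normalfont
The individual moves are not new. Rudolph (\cite{Rud99}) joins \emph{outermost} Seifert circles by a band, and handles nested ones by Murasugi sums. The arcs we use are the reducing arcs of Yamada and Vogel, and Lemma~\ref{lemma:braid} is a form of the observation that underlies their algorithm (see \cite{BB}). Completing a positive braid to a torus knot is an idea of Rudolph (\cite{Rud93}, cf.\ \cite{Liv}), and our treatment of negative crossings is an inductive version of the arguments in \cite{Abe,Kaw,Lew}. Our contribution is to merge circles at every depth and to apply this directly to the inequality.
\end{remark}

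The other theorems in the introduction of \cite{CC} now have short proofs, and we include all of them. We write $g_3$ and $g_4$ for the least genus of a connected oriented surface bounded by a link in $\mathbb S^3$ and in $\mathbb D^4$.

\begin{teo}\label{teo:positive}
If $D$ is a positive diagram of an $\ell$-component link $L$, then
\[\nu(L)=\frac{n(D)-O(D)+\ell}{2}=g_3(L)+\ell-\ell_s\]
for each slice-torus link invariant $\nu$. If $L$ is non-split, this number also equals $g_4(L)+\ell-1$.
\end{teo}

Let $\widetilde{\spl}(L)$ be the least number of crossing changes, self-crossings included, which turn $L$ into a split union of knots.

\begin{teo}\label{teo:splitting}
For each slice-torus link invariant $\nu$ and each link $L$ with components $K_1,\dots,K_\ell$, we have $\big|\nu(L)-\sum_i\nu(K_i)\big|\leq\widetilde{\spl}(L)$.
\end{teo}

Extending a construction of Livingston and Naik (\cite{LN}), Cavallo and Collari evaluate $\nu$ on twisted Whitehead doubles. Doubling all components with positive or negative clasps gives functions $F_\nu(L)$ and $\overline F_\nu(L)$ on $\Z^\ell$. Doubling one component $L_1$ gives functions $F'_\nu(L;L_1)$ and $\overline F'_\nu(L;L_1)$ on $\Z$.

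\begin{teo}\label{teo:doubles}
These four functions are bounded and non-increasing in each variable. The functions $F_\nu(L)$ and $\overline F_\nu(L)$ take values in $[0,\ell]$ and $[-\ell,0]$ respectively, reach the upper ends of these intervals, and are not constant.
\end{teo}

In \cite{CC} the maximum is found by means of Legendrian links and quasi-positive surfaces; here it comes from counting Seifert circles. The last result is obtained there for the Rasmussen invariant, by a computer calculation. A different example gives it for every $\nu$.

\begin{teo}\label{teo:independent}
For each slice-torus link invariant $\nu$, the function $F'_\nu$ of a $2$-component link $L$ is not determined by $\nu(L)$ and the linking matrix of $L$.
\end{teo}

\section{Slice-torus link invariants}\label{sec:stli}

In this section we recall the axioms and prove Theorem~\ref{teo:bound}. Afterwards we turn to the slice genus and to positive links.

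\subsection{Definition and first properties}

Links are oriented, band moves respect the orientation, and diagrams lie in $\mathbb S^2$. A band move is a \emph{fusion} or a \emph{fission} according to whether it lowers or raises the number of components by one. A \emph{strong concordance} is a union of disjoint smooth annuli in $\mathbb S^3\times[0,1]$, each running from one end to the other. We write $-L^*$ for the reversed mirror image of $L$.

\begin{defin}[\cite{CC}]
A real-valued strong concordance invariant $\nu$ is a \emph{slice-torus link invariant} if:
\begin{itemize}
\item[(A)] $\nu(L)-1\leq\nu(L')\leq\nu(L)$ whenever a fusion turns $L$ into $L'$;
\item[(B)] $\nu$ is additive under split union;
\item[(C)] $0\leq\nu(L)+\nu(-L^*)\leq\ell-1$ if $L$ has $\ell$ components;
\item[(D)] $\nu(T_{p,q})=(p-1)(q-1)/2$ for all positive torus knots.
\end{itemize}
\end{defin}

Fix such a $\nu$, and put $\rho(L)=2\nu(L)-\ell$, where $\ell$ is the number of components of $L$. Properties (A) and (D) become
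\begin{gather}
|\rho(L)-\rho(L')|\leq1\quad\text{if $L$ and $L'$ differ by a band move},\label{eq:band}\\
\rho(T_{p,q})=q(p-1)-p.\label{eq:torus}
\end{gather}
Recall that the oriented smoothing of a crossing is a band move. Note also that, by (B) and (D), the $m$-component unlink has $\rho=-m$.

\subsection{The combinatorial bound}

Smooth all crossings of a diagram $D$, and record each of them by a short \emph{chord} between the two smoothed strands. The Seifert circles cut $\mathbb S^2$ into \emph{regions}, and the chords cut the regions into \emph{faces}. We call a boundary circle of a region $R$ \emph{left} or \emph{right} according to the side of that circle on which $R$ lies. The two strands at a smoothed crossing run in the same direction, so every chord in $R$ joins a left circle to a right circle.

A \emph{merging arc} is an embedded arc in a face which joins two distinct left circles, or two distinct right circles, of the region containing it. The flat band along such an arc respects the orientation. The band move gives a diagram with the same crossings and one Seifert circle fewer.

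\begin{lemma}\label{lemma:braid}
A diagram without merging arcs is isotopic in $\mathbb S^2$ to a closed braid diagram.
\end{lemma}
\begin{proof}
By hypothesis each face borders at most one left and one right circle. The same is true of each region $R$. Indeed, if $R$ contains no chord then it is a face. Otherwise every face of $R$ borders some chord, and hence borders exactly the two circles joined by that chord. The faces on the two sides of a chord thus border the same pair of circles, and since $R$ is connected all its faces do.

So the regions form a chain, with a disk at each end and annuli in between, and the circles are coherently oriented. The chords are disjoint arcs crossing the annuli. Choosing on each annulus a product structure in which they are fibres, we make the circles parallels and the chords segments of meridians. This is a closed braid diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:bound}]
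Set $b(D)=w(D)-O(D)+2s_+(D)-2k(D)$. We prove that $\rho(L)\geq b(D)$ by induction on $O(D)$ plus the number of negative crossings. By \eqref{eq:band}, if a band move turns $D$ into a diagram $D'$ with $b(D')=b(D)+1$, then the inequality for $D'$ implies the one for $D$. There are four cases.

\smallskip
\emph{Some negative crossing is not a bridge of $\Gamma(D)$.} Smooth it. This band move raises $w$ by one and preserves $O$, $s_+$ and $k$. Hence it raises $b$ by one, and induction applies.

\smallskip
\emph{Some negative crossing is a bridge of $\Gamma(D)$.} Erasing its chord separates the two ends of the chord in the union of circles and chords. Therefore a simple closed curve crosses this chord once and misses all the circles and the other chords; that is, the crossing is nugatory. A full turn of the part of $L$ on one side of the curve makes the crossing positive and leaves the rest of $D$ as it was. This raises $w$ by two, lowers $s_+$ by one, and preserves $O$ and $k$. Neither $L$ nor $b$ has changed, and induction applies.

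\smallskip
In the remaining cases $D$ is positive, so $s_+(D)=k(D)$ and $b(D)=n(D)-O(D)$.

\smallskip
\emph{There is a merging arc.} The band move along it gives a positive diagram with the same $n$ and with $O$ lowered by one. Hence it raises $b$ by one, and induction applies.

\smallskip
\emph{There is no merging arc.} By Lemma~\ref{lemma:braid}, $D$ is the closure of a positive braid word of length $n=n(D)$ on $p=O(D)$ strands. Choose $q>n$ coprime to $p$. Our word is obtained from $(\sigma_1\cdots\sigma_{p-1})^q$ by deleting letters, since we may take its $i$-th letter from the $i$-th factor. Thus $q(p-1)-n$ smoothings lead from $T_{p,q}$ to $L$, and \eqref{eq:band} and \eqref{eq:torus} give
\[\rho(L)\geq q(p-1)-p-\big(q(p-1)-n\big)=n-p=b(D).\qedhere\]
\end{proof}

\begin{remark}\normalfont
The proof applies to any real-valued link invariant $\rho$ satisfying \eqref{eq:band} and \eqref{eq:torus}. Concordance invariance and Properties (B) and (C) were not used.
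\end{remark}

\subsection{The slice genus and its detection}

The genus statements in Theorem~\ref{teo:positive} need the following bound, which is \cite[Proposition 1.1]{CC}. We use the standard fact that a smooth surface in $\mathbb D^4$, read from the boundary inwards, can be isotoped to consist of births, then band moves along disjoint bands, then deaths (\cite{KSS}).

\begin{prop}\label{prop:genus}
Every $\ell$-component link satisfies $-g_4(L)\leq\nu(L)\leq g_4(L)+\ell-1$. If $L$ is strongly concordant to an unlink, then $\nu(L)=0$.
\end{prop}
\begin{proof}
The second claim follows from (B) and (D). For the first, put a connected surface of genus $g=g_4(L)$ in the above form. Consider the graph whose vertices are the components of $L$ and the newborn circles, and whose edges are the bands. It is connected. Choose a spanning tree, and remove $\ell-1$ of its edges so that each remaining tree contains exactly one component of $L$.

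The births and the bands of this forest form a strong concordance. The $\ell-1$ removed bands are then fusions, ending at a knot $K$. So $\nu(K)\leq\nu(L)\leq\nu(K)+\ell-1$ by (A). The other $r$ bands turn $K$ into an unlink with $m$ components, where $m-r=1-2g$. By \eqref{eq:band} we get $\rho(K)\leq r-m=2g-1$, that is, $\nu(K)\leq g$. The same holds for $-K^*$, so $|\nu(K)|\leq g$ by (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:positive}]
Theorem~\ref{teo:bound} gives $\rho(L)\geq n(D)-O(D)$. Smoothing all the crossings produces the unlink with $O(D)$ components, so \eqref{eq:band} gives the opposite inequality. This proves the first equality.

Suppose that $D$ is connected. Seifert's algorithm then yields a connected surface of Euler characteristic $O(D)-n(D)$, whose genus $g$ satisfies $\nu(L)=g+\ell-1$. As $g\geq g_3(L)\geq g_4(L)$, Proposition~\ref{prop:genus} forces $g=g_3(L)=g_4(L)$. Moreover $L$ is non-split, because any partition of its components into two non-empty sublinks has positive linking number.

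For general $D$ it follows that $k(D)=\ell_s$, and we sum over the connected components of $D$. Here we use (B) and the additivity of $g_3$ under split union; the latter is seen by compressing a Seifert surface along the splitting spheres and, conversely, by tubing Seifert surfaces together.
\end{proof}

\section{Applications}

We first compute $\nu$ on two more classes of links, and then bound the splitting number.

\subsection{Quasi-positive and negative links}

\begin{prop}\label{prop:values}
Let $L$ have $\ell$ components.
\begin{enumerate}
\item If $L$ is the closure of a product of $r$ conjugates of positive Artin generators on $d$ strands, then $\nu(L)=(r-d+\ell)/2$.
\item If $L$ has a negative diagram $D$, then $\nu(L)=(O(D)-n(D)+\ell-2\ell_s)/2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Theorem~\ref{teo:bound} and $s_+\geq k$ give $\rho(L)\geq r-d$. Smoothing the $r$ conjugated generators leaves the $d$-component unlink, so $\rho(L)\leq r-d$.

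(2) As above $k(D)=\ell_s$, so by (B) we may take $D$ connected. Since $s_+(D)=O(D)$, Theorem~\ref{teo:bound} gives $\rho(L)\geq O(D)-n(D)-2$. Property (C) and Theorem~\ref{teo:positive} give $\rho(L)\leq-2-\rho(-L^*)=O(D)-n(D)-2$.
\end{proof}

In particular, the positive and negative Hopf links have $\nu(H_+)=1$ and $\nu(H_-)=0$.

\subsection{Splitting number}

\begin{lemma}\label{lemma:crossing}
If $L_-$ is obtained from $L_+$ by making a positive crossing negative, then $0\leq\nu(L_+)-\nu(L_-)\leq1$.
\end{lemma}
\begin{proof}
The two links have a common smoothing, so $\rho(L_+)-\rho(L_-)\leq2$. For the other inequality, draw $H_-$ as two overlapping circles side by side, between the two strands leaving the crossing, with its inner arcs directed as these strands are. Band each strand to the nearer circle. This inserts two negative crossings, and so turns $L_+\sqcup H_-$ into $L_-$. Hence $\rho(L_-)\leq\rho(L_+)+\rho(H_-)+2=\rho(L_+)$.
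\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:splitting}]
A crossing change affects at most one of the knots $K_i$. By Lemma~\ref{lemma:crossing}, making a positive crossing negative lowers each of $\nu(L)$ and $\sum_i\nu(K_i)$ by an amount in $[0,1]$. So their difference moves by at most one under any crossing change. By (B), it vanishes on a split union of knots.
\end{proof}

\section{Whitehead doubles of links}

Thicken a component of $L$ to a ribbon with framing $t$, measured against the Seifert framing. Cut the ribbon across, and hook its ends together in a clasp with two crossings of sign $\pm$. The boundary is the $t$-twisted Whitehead double of that component. The choice of its orientation is immaterial, since a half-turn of the ribbon about its core reverses it. The two edges of the ribbon are oppositely directed, so a right-handed full twist has two negative crossings and a left-handed one has two positive crossings.

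Let $W_\pm(L,\underline t)$ be the link obtained by doubling all components, and $W'_\pm(L,t;L_1)$ the one obtained by doubling only $L_1$. The functions $F_\nu$, $\overline F_\nu$, $F'_\nu$ and $\overline F'_\nu$ are the values of $\nu$ on $W_+$, $W_-$, $W'_+$ and $W'_-$, in this order.

\begin{proof}[Proof of Theorem \ref{teo:doubles}]
\emph{Monotonicity.} To raise a twisting parameter by one, create a cancelling pair of crossings between the edges of the ribbon and make the positive one negative. By Lemma~\ref{lemma:crossing}, $\nu$ does not increase.

\smallskip
\emph{Bounds.} Cutting a clasped ribbon across is a fission. The two pieces retract to the clasp, leaving a split copy of $H_\pm$ in place of the doubled component. Put $\nu_0=\nu(L\setminus L_1)$, or $\nu_0=0$ if $\ell=1$. Then (A) and (B) give
\begin{equation}\label{eq:range}
\nu_0\leq F'_\nu(L;L_1)\leq\nu_0+1,\qquad \nu_0-1\leq\overline F'_\nu(L;L_1)\leq\nu_0.
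\end{equation}
Cutting all $\ell$ ribbons gives $0\leq F_\nu(L)\leq\ell$ and $-\ell\leq\overline F_\nu(L)\leq0$ in the same way.

\smallskip
\emph{Maxima.} Take a diagram of $L$ in which every component passes through a crossing. If it has $n$ crossings, it has $2n$ edges. Replace each component by the boundary of its blackboard ribbon, oriented as a boundary in the plane. Insert one left-handed full twist on every edge, and a clasp of sign $\pm$ on every component. We obtain diagrams $E_\pm$ of $W_\pm(L,\underline t)$, for one and the same $\underline t$.

The four crossings that replace an old crossing have total sign zero, so $w(E_\pm)=4n\pm2\ell$. The Seifert circles are counted as follows.
\begin{itemize}
\item[$\triangleright$] Smoothing a clasp leaves one small circle and restores the two edges of the ribbon.
\item[$\triangleright$] Smoothing a full twist leaves one small circle and cuts the ribbon across.
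\item[$\triangleright$] At an old crossing, smoothing leaves the central square and the outline of the cross formed by the two ribbons. All four arms are cut, so this outline closes up into one circle.
\end{itemize}
Therefore $O(E_\pm)=\ell+2n+2n$. Since $s_+\geq k$, we get $b(E_+)\geq\ell$. In $E_-$ the $\ell$ small circles of the clasps meet only negative crossings, and every component of the Seifert graph contains other circles. So $s_+(E_-)\geq k(E_-)+\ell$, and $b(E_-)\geq-3\ell+2\ell=-\ell$. Theorem~\ref{teo:bound} and the upper bounds above now give
\[F_\nu(L)(\underline t)=\ell,\qquad\overline F_\nu(L)(\underline t)=0.\]

\smallskip
\emph{Non-constancy.} Choose $\underline u$ at which both functions of $-L^*$ are maximal. The reversed mirror image of $W_\pm(L,-\underline u)$ is $W_\mp(-L^*,\underline u)$. Hence (C) yields $F_\nu(L)(-\underline u)\leq\ell-1$ and $\overline F_\nu(L)(-\underline u)\leq-1$.
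\end{proof}

\section{An example}

\begin{proof}[Proof of Theorem \ref{teo:independent}]
Let $L$ be the closure of the $4$-braid $\sigma_1^5\sigma_2^2\sigma_3^{-5}$. It is the Hopf link $H_+$ with $T_{2,5}$ tied into one component and its mirror image tied into the other, which we call $L_1$. So $L$ and $H_+$ have the same linking matrix.

The braid diagram has $w=2$, $O=4$, $s_+=2$ and $k=1$, so $\nu(L)\geq1$ by Theorem~\ref{teo:bound}. Two fusions lead from $H_+\sqcup T_{2,5}\sqcup-T_{2,5}^*$ to $L$, so $\nu(L)\leq1+2-2=1$. Thus $\nu(L)=\nu(H_+)$.

On the other hand $\nu(L\setminus L_1)=\nu(T_{2,5})=2$. By \eqref{eq:range}, the function $F'_\nu(L;L_1)$ takes values in $[2,3]$, whereas that of $H_+$, for either component, takes values in $[0,1]$.
\end{proof}

\begin{remark}\normalfont
This argument relies on the components of $L$ being knotted. The example proposed in \cite{CC} is the link $L8a9$, whose components are unknotted, and we make no claim about that particular link.
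\end{remark}

\end{document}
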